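# Higher flexes and K-stability of Fano complete intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a smooth complex Fano complete intersection of dimension $n$ and index $r$. For every $m$ we determine the leading forms of the sections of $\mathcal O_X(m)$ at each point where the family of lines has the expected dimension. It follows that the generic infinitesimal Newton–Okounkov body of $X$ is an explicit simplex, and that the higher flexes of $X$ are exactly the points lying on too many lines. We then use Wronskians to bound the expected order of vanishing of any divisorial valuation by the Chow forms of the varieties of tangent lines. In particular, if $r<(n+1)/2$ and $X$ has no higher flexes, then $X$ is K-stable.

**Contents.**
§1 Introduction.
§2 Preliminaries on Wronskians and valuations.
§3 Leading forms and lines.
§4 Resultants and determinants.
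§5 Stability thresholds.

## §1 Introduction.

This article deals with two invariants of a Fano complete intersection: its infinitesimal Newton–Okounkov body and its stability threshold. Both are defined by means of hypersurfaces of arbitrarily large degree, and we shall see that both are governed by lines.

Consider first a smooth cubic surface. Around any of its points it has an affine equation $z+f_2(y,z)+f_3(y,z)=0$, with $y=(y_1,y_2)$. The resultant of the binary forms $f_2(y,0)$ and $f_3(y,0)$ vanishes exactly at the points of the 27 lines. For each $m$ one may also look for the $m$-flexes, the points where the orders of vanishing of the forms of degree $m$ differ from those at a general point. On a curve of positive genus such points become dense as $m$ grows [N]. On the cubic surface, as we shall see, they never leave the 27 lines.

In general, let $X\subset\mathbb P^{n+c}$ be a smooth complete intersection of dimension $n\ge2$ and degrees $d_1,\dots,d_c\ge 2$. We put
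$$e=\sum_j(d_j-1),\qquad r=n+1-e,$$
so that $-K_X=\mathcal O_X(r)$, and we assume $r\geq 1$. A point $p\in X$ will be called *regular* if the lines of $X$ through $p$ form a family of the expected dimension $r-2$. For $r=1$ this means that there are none. A general point is regular.

Lazarsfeld and Mustață [LM] attached a canonical convex body to a polarized variety, using a general flag in the tangent space at a very general point. They proposed the study of these bodies and observed that they seem very hard to compute. Fulger and Lozovanu have since obtained general bounds, and computed examples among products of curves [FL1], [FL2]. In (3.6) we compute the body of every smooth Fano complete intersection. It is a right simplex whose edges have lengths
$$\frac k{k-1}\quad(1\le j\le c,\ 2\le k\le d_j),\qquad\text{and}\qquad 1\quad(r-1\text{ times}).$$
The shortest edge is the Seshadri constant, which was found by Ito and Miura [IM]. We also show, in (3.5), that a point is an $m$-flex for some $m$ if and only if it is not regular.

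The second problem is the conjecture that every such $X$, other than a quadric, is K-stable ([CDG], Conjectures 1.1 and 1.2). For hypersurfaces we refer to [AZ1], [AZ2] and [LX]; the last paper covers the cases $d\le4$ and $n\le 2d$. Much less is known for $c\ge2$. The conjecture holds for two quadrics [AGP], for the threefolds of types $(2,3)$ and $(2,2,2)$, and for $r=1$, $n\ge10c$ ([Z], [AZ2]). Campo, DeVleming and Duarte Guerreiro [CDG] prove it for a general $X$ of any multidegree, by applying the openness of K-stability to certain cyclic covers. This argument does not describe the open set obtained.

Our main result (5.2) is an inequality valid for every $X$ and every divisorial valuation $v$:
$$(n+1)\,S(v)\ \le\ A(v)+\sum_{k\ge2}\frac{\lambda_k(v)}{k(k-1)} .$$
Here $A$ is the log discrepancy and $S$ is the expected order of vanishing of $\mathcal O_X(1)$. The number $\lambda_k(v)$ is the normalized order, along $v$, of the Chow form of the variety of lines having contact greater than $k$ with $X$.

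It follows that the local stability threshold of $\mathcal O_X(1)$ is at least $(n+1)/2$ at every regular point. Thus, in any codimension and for any degrees, *if $r<(n+1)/2$ and all points of $X$ are regular, then $X$ is K-stable*. In this range the smooth complete intersections that are not K-stable, if there are any, have codimension at least $\binom{r+1}2-n$. There are similar criteria in every index, and an exact formula for the local threshold where the Chow forms are semistable; see (5.4) and (5.5).

These results fall short of the full conjecture, since we do not know how to bound the numbers $\lambda_k(v)$ well enough at the most degenerate points of an arbitrary $X$.

Several of the ideas used come from earlier work. The sections of high multiplicity in §3 are Pukhlikov's hypertangent divisors [P]. The simplex in (3.6) is related to the limit shape found by Mayes [M] for the powers of a complete intersection ideal. Estimating a Wronskian with logarithmic derivations is familiar from [BM], and the norm on differentials in (2.4) is a case of those in [T]. For complete intersection curves, Wronskians were expressed as determinants of Koszul-type complexes in [C]. Bounds for stability thresholds by means of flags are due to Abban and Zhuang [AZ1]; our flag is taken at the generic point of $X$, and is chosen after the valuation.

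The proof of (5.2) goes as follows. The Wronskian of $\mathcal O_X(m)$ vanishes along $v$ at least as much as the product of the elements of any basis. To compute it, we replace a constant basis by the basis of monomials in the hypertangent forms at the generic point. The change of basis is controlled by the determinant of a Koszul complex, which is a resultant. The leading forms of the new basis are then handled one variable at a time, by Poisson's formula.

## §2 Preliminaries on Wronskians and valuations.

In this section $X$ is any smooth complex projective variety of dimension $n$, $L$ is an ample line bundle, and $V=H^0(X,L)$ has dimension $N>0$.

(2.1) Let $K$ be an extension field of $\mathbb C$, let $p\in X(K)$, and let $\Omega_p$ be the cotangent space at $p$. Trivialize $L$ near $p$. A non-zero $s\in V\otimes K$ has an order $j$ at $p$ and a leading form $\operatorname{in}(s)\in \operatorname{Sym}^j\Omega_p$. The leading forms of degree $j$, together with zero, form a subspace
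$$\Phi_j(L,p)\subset\operatorname{Sym}^j\Omega_p .$$
A basis of $V\otimes K$ will be called *adapted* if its leading forms are linearly independent. The top exterior power of a filtered vector space is that of its associated graded space. Hence there is a linear map
$$\operatorname{in}:\ \wedge^N(V\otimes K)\to\wedge^N\operatorname{Sym}\Omega_p$$
which sends the exterior product of any adapted basis to the exterior product of its leading forms.

(2.2) Take $K=\mathbb C(X)$ and let $\xi\in X(K)$ be the generic point, so that $\Omega_\xi=\Omega^1_{K/\mathbb C}$. If $s_1,\dots,s_N$ is a basis of $V$ over $\mathbb C$, we call
$$w_L=\operatorname{in}(s_1\wedge\dots\wedge s_N)$$
the *Wronskian* of $L$. Changing the basis multiplies it by a constant. A closed point $p$ is an *$L$-flex* if $\dim\Phi_j(L,p)\neq\dim\Phi_j(L,\xi)$ for some $j$.

(2.3) Let $v=\operatorname{ord}_E$, where $E$ is a prime divisor on a smooth projective birational model $Y\to X$. Its center is the image of $E$, and $A(v)=1+\operatorname{ord}_E K_{Y/X}$. With $N_m=h^0(X,L^m)$ one defines
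$$S(v)=\lim_{m\to\infty}\frac1{mN_m}\max\sum_i v(s_i),$$
the maximum being over the bases of $H^0(X,L^m)$; see [BJ].

For a closed point $p$, let $\delta_p$ be the infimum of $A(v)/S(v)$ over the $v$ whose center contains $p$, and put $\delta=\inf_p\delta_p$. Suppose $-K_X=rL$. Then $X$ is K-semistable if $\delta\ge r$, and K-stable if $\delta>r$ ([F], [Li], [BJ]).

(2.4) Let $O\subset K=\mathbb C(X)$ be the valuation ring of $v$. Choose local coordinates $\pi,u_2,\dots,u_n$ on $Y$ at a general point of $E$, with $E=(\pi=0)$. The lattice
$$\Lambda=O\,\frac{d\pi}\pi+O\,du_2+\dots+O\,du_n\ \subset\ \Omega_\xi$$
contains $\Lambda_0=\Omega^1_X\otimes O$, and $\Lambda/\Lambda_0$ has length $A(v)$.

If $\tau$ is a tensor built from $\Omega_\xi$, we write $v(\tau)$ for the least value of $v$ on its coefficients with respect to a basis of $\Lambda$. One has
$$v(\tau\otimes\tau')=v(\tau)+v(\tau'),\qquad v(\tau\wedge\tau')\ge v(\tau)+v(\tau').$$

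(2.5) PROPOSITION. *Trivialize $L$ near a point of the center of $v$. Then for every basis $s_1,\dots,s_N$ of $V$,*
$$\sum_i v(s_i)\le v(w_L).$$

PROOF: The local ring of $X\times\operatorname{Spec}K$ at $\xi$ has the regular parameters
$$\tau_1=\frac{1\otimes\pi-\pi\otimes1}{\pi\otimes1},\qquad \tau_i=1\otimes u_i-u_i\otimes1\quad(i\geq 2),$$
whose classes in $\Omega_\xi$ form the given basis of $\Lambda$. In these parameters, the Taylor coefficients of $f\in K$ are $\pi^{\alpha_1}\partial^\alpha f/\alpha!$.

The derivations $\pi\,\partial/\partial\pi$ and $\partial/\partial u_i$ preserve each $\pi^jO$, and $\pi^a(\partial/\partial\pi)^a$ is a polynomial in $\pi\,\partial/\partial\pi$. So all the Taylor coefficients of $f$ have value at least $v(f)$. It follows that the elements of the lattice
$$M=\bigoplus_i\pi^{-v(s_i)}O\cdot s_i\subset V\otimes K$$
have Taylor series in $O[[\tau_1,\dots,\tau_n]]$.

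The filtration of $M$ by the order at $\xi$ consists of saturated submodules, so $M$ has an $O$-basis which is adapted. Its leading forms lie in $\operatorname{Sym}\Lambda$. Their exterior product is a unit times $\pi^{-\sum v(s_i)}w_L$, and the proposition follows.

## §3 Leading forms and lines.

From now on $X=(F_1=\dots=F_c=0)$ is as in the Introduction, $L=\mathcal O_X(1)$, and $D=d_1\cdots d_c$. We denote by $R=\bigoplus R_m$ the homogeneous coordinate ring, so that $R_m=H^0(X,\mathcal O_X(m))$.

(3.1) Let $p\in X(K)$, for some extension field $K$ of $\mathbb C$. Choose homogeneous coordinates $x_0,y_1,\dots,y_n,z_1,\dots,z_c$ over $K$ such that $p=(1:0:\dots:0)$ and
$$F_j=x_0^{d_j-1}z_j+\sum_{k=2}^{d_j}x_0^{d_j-k}f_{j,k}(y,z),$$
with $f_{j,k}$ homogeneous of degree $k$. We trivialize $L$ by $x_0$. Then $y_1,\dots,y_n$ are local coordinates on $X$ at $p$, and $\operatorname{Sym}\Omega_p=K[y]$. Define
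$$q_{j,k}(y)=f_{j,k}(y,0),\qquad 1\le j\le c,\quad 2\le k\le d_j .$$
These $e$ forms generate an ideal $J\subset K[y]$. Its zeros in $\mathbb P^{n-1}$ are the directions of the lines of $X$ through $p$. The $q_{j,i}$ with $i\le k$ define the directions of the lines having contact greater than $k$ with $X$ at $p$.

(3.2) The point $p$ is regular exactly when the $q_{j,k}$ form a regular sequence. This is an open condition on $p$.

Every line $\ell\subset X$ through a general point is free ([K], II.3.11). For such a line $h^0(N_{\ell/X}(-1))=\deg N_{\ell/X}=r-2$, and this number bounds the dimension at $\ell$ of the family of lines through the point. In particular there is no such line if $r=1$. So a general point of $X$ is regular, and so is the generic point $\xi$.

(3.3) Suppose that $p$ is regular. We list the $q_{j,k}$ as $q_1,\dots,q_e$, with degrees $k_1\le\dots\le k_e$, and for $e<i\le n$ we put $q_i=y_i$ and $k_i=1$. Let $\rho_i$ be the resultant of the restrictions of $q_1,\dots,q_i$ to $y_{i+1}=\dots=y_n=0$. The coordinates $y$ will be called *admissible* if all the $\rho_i$ are non-zero. General coordinates are admissible.

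In admissible coordinates $K[y]$ is a free module over $K[q_1,\dots,q_n]$. We fix a homogeneous basis $B$ of this module; it has $k_1\cdots k_n$ elements.

Now put $\theta_0=x_0$, put $\theta_i=y_i$ for $i>e$, and for $q_i=q_{j,k}$ put
$$\theta_i=-\Big(x_0^{k-2}z_j+\sum_{l=2}^{k-1}x_0^{k-1-l}f_{j,l}\Big).$$
The degree $\kappa_i$ of $\theta_i$ equals $k_i-1$ for $1\le i\le e$, and equals $1$ otherwise. Notice that
$$k_1\cdots k_n=D\,\kappa_1\cdots\kappa_n .$$

(3.4) THEOREM. *Let $p$ be a regular point, with admissible coordinates.*

*(a) The elements $b\,\theta_0^{\beta_0}\cdots\theta_n^{\beta_n}$ of degree $m$, with $b\in B$, form an adapted basis of $R_m\otimes K$. Their leading forms are $b\,q_1^{\beta_1}\cdots q_n^{\beta_n}$.*

*(b) $\Phi_j(\mathcal O_X(m),p)$ is the part of degree $j$ of the ideal $J^{\,j-m}$, where $J^t=K[y]$ for $t\le0$.*

PROOF: Set $x_0=1$. If $q_i=q_{j,k}$, then on $X$ we have
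$$\theta_i=f_{j,k}+\dots+f_{j,d_j}.$$
Each $z_l$ vanishes on $X$ to order at least two at $p$, so $\operatorname{in}(\theta_i)=q_i$. The elements in (a) therefore have the stated leading forms. For fixed $m$ these are linearly independent, because $\beta_0$ is determined by $b,\beta_1,\dots,\beta_n$.

The number of these elements is the coefficient of $T^m$ in
$$\frac{\prod_{i=1}^n(1-T^{k_i})}{(1-T)^n}\cdot\frac1{(1-T)\prod_{i=1}^n(1-T^{\kappa_i})}=\frac{\prod_j(1-T^{d_j})}{(1-T)^{n+c+1}},$$
which is the Hilbert series of $R$. This proves (a).

By (a), $\Phi_j$ is spanned by the $b\,q^\beta$ of degree $j$ such that $\deg b+\sum_{i\geq 1}\kappa_i\beta_i\le m$, that is, such that $\beta_1+\dots+\beta_e\ge j-m$. These elements span the part of degree $j$ of $J^{j-m}$.

(3.5) COROLLARY. *A closed point of $X$ is an $\mathcal O_X(m)$-flex for some $m$ if and only if it is not regular.*

PROOF: By (3.4)(a), the dimensions of the $\Phi_j$ are the same at all regular points, including $\xi$.

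Conversely, suppose that $p$ is not a flex for any $m$. A section of $\mathcal O_X(j-1)$ of order $j$ at $p$ vanishes on every line of $X$ through $p$. So the forms in $\Phi_j(\mathcal O_X(j-1),p)$ vanish on the directions of those lines. The codimension of this space in $\operatorname{Sym}^j\Omega_p$ is the same as at $\xi$. By (3.4)(b), it is the Hilbert function of a graded ring of dimension $n-e=r-1$. Hence the directions form a set of dimension at most $r-2$.

For the next statement, let $\alpha(s)\in\mathbb N^n$ be the exponent of the following monomial of $\operatorname{in}(s)$: take the least exponent of $y_n$, then the least exponent of $y_{n-1}$, and so on. The infinitesimal Newton–Okounkov body $\Delta_p$ is the closure of the set of all $\alpha(s)/m$ with $0\neq s\in R_m$ and $m\geq 1$. In [LM] it is written in the coordinates $(\alpha_1+\dots+\alpha_n,\alpha_n,\dots,\alpha_2)$. It is convex, of volume $D/n!$ ([LM], Theorem 2.3).

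(3.6) THEOREM. *At a regular closed point $p$, with admissible coordinates,*
$$\Delta_p=\Big\{\alpha\in\mathbb R^n_{\ge0}\ :\ \sum_{i\le e}\frac{k_i-1}{k_i}\,\alpha_i+\sum_{i>e}\alpha_i\le1\Big\}.$$

PROOF: The simplex has volume $D/n!$, so it is enough to show that its vertices lie in $\Delta_p$. The section $x_0$ gives the origin, and for $i>e$ the section $y_i$ gives the vertex on the $i$-th axis.

Let $i\le e$, and work modulo $y_{i+1},\dots,y_n$. Since $\rho_i\ne0$, the ideal $(q_1,\dots,q_i)$ contains all forms of degree at least some $j_0$. Its generators have degree at most $k_i$. By induction, its $t$-th power contains all forms of degree at least $j_0+k_it$.

Put $j=j_0+k_it$. There is then a form of degree $j$ in $J^t$ congruent to $y_i^{\,j}$. By (3.4)(b) it is the leading form of some $s\in R_{j-t}$, and $\alpha(s)$ is the exponent of $y_i^{\,j}$. As $t\to\infty$, the ratio $j/(j-t)$ tends to $k_i/(k_i-1)$.

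(3.7) EXAMPLE: Suppose that all $d_j=2$ and $n\ge2c-1$. The map $X\times\mathbb P^{c-1}\to(\mathbb P^{n+c})^*$ given by $(x,a)\mapsto\sum a_j\,dF_j(x)$ is a morphism, because $X$ is smooth. It is finite, because it pulls back $\mathcal O(1)$ to $\mathcal O(1,1)$. Hence a linear space of codimension $c$ fails to be transversal to $X$ only along a set of dimension at most $c-1$.

Apply this to the tangent space at $p$, which cuts $X$ along the union of the lines through $p$. A component of dimension greater than $n-c$ would be non-transversal and of dimension at least $c$. So every point is regular, and $X$ has no $\mathcal O_X(m)$-flexes for any $m$.

For $0\le s\le r-1$, we say that $p$ is *$s$-regular* if the $q_{j,k}$ restrict to a regular sequence on every linear subspace of codimension $s$. This is again an open condition on $p$, since the Grassmannian is complete. The following count is standard; compare [P] and [BK], Proposition 6.6.

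(3.8) PROPOSITION. *The smooth complete intersections having a point which is not $s$-regular form a subset of codimension at least*
$$\binom{r-s+1}2-s(n-s)-n$$
*in the space of all $(F_1,\dots,F_c)$.*

PROOF: Fix $p$, the linear terms of the $F_j$ at $p$, and the subspace. The restrictions of $q_1,\dots,q_e$ are then arbitrary forms in $n-s$ variables.

If the sequence first fails to be regular at the $i$-th place, then $q_i$ vanishes on one of finitely many irreducible cones determined by $q_1,\dots,q_{i-1}$. These cones have dimension $n-s-i+1\ge r-s$. Such a cone projects linearly onto a vector space of its own dimension, and $k_i\ge2$. So vanishing on it imposes at least $\binom{r-s+1}2$ conditions.

Finally, the subspace depends on $s(n-s)$ parameters, and the point of $X$ on $n$ parameters.

## §4 Resultants and determinants.

Here we estimate the two determinants that will make up the Wronskian. In this section $K$ is any extension field of $\mathbb C$, with a discrete valuation $v$ trivial on $\mathbb C$.

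(4.1) Let $g_1,\dots,g_n$ be forms of degrees $k_1,\dots,k_n$ in $\eta_1,\dots,\eta_n$. A bar will denote restriction to $\eta_n=0$. We use the following properties of the resultant, up to sign ([GKZ], Chapter 13, §1 and Appendix A).

(a) For a linear substitution $M$, one has $\operatorname{Res}(g\circ M)=(\det M)^{k_1\cdots k_n}\operatorname{Res}(g)$.

(b) $\operatorname{Res}(g_1,\dots,g_{n-1},\eta_n)=\operatorname{Res}(\bar g_1,\dots,\bar g_{n-1})$.

(c) (Poisson) Suppose the resultant $\bar\rho$ in (b) is not zero. Then multiplication by $g_n$ on $K[\eta]/(g_1,\dots,g_{n-1},\eta_n-1)$ has determinant $\operatorname{Res}(g)/\bar\rho^{\,k_n}$.

(d) (Cayley) If $\operatorname{Res}(g)\neq0$ and $m$ is large, the part of degree $m$ of the Koszul complex of $g$ is exact. Its determinant in the monomial bases is $\operatorname{Res}(g)$.

The determinant of a based exact complex $C_\bullet$ is normalized to be the usual one for $C_1\to C_0$. It is multiplicative in short exact sequences with compatible bases. If the exterior product of the basis of $C_i$ is multiplied by $a$, the determinant is multiplied by $a^{(-1)^{i+1}}$.

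(4.2) PROPOSITION. *Let $\theta_0,\dots,\theta_n$ be forms over $K$ on $\mathbb P^{n+c}$, of degrees $\kappa_0,\dots,\kappa_n$. Suppose that $\rho=\operatorname{Res}(F,\theta)$, computed in coordinates defined over $\mathbb C$, is not zero. Let $B$ be a homogeneous basis of $R\otimes K$ over $K[\theta]$. Let $\varepsilon_m$ be the determinant of the basis $\{b\,\theta^\beta\}$ of $R_m\otimes K$ with respect to a basis of $R_m$. Then*
$$v(\varepsilon_m)=\frac{v(\rho)}{\kappa_0\cdots\kappa_n}\cdot\frac{m^{n+1}}{(n+1)!}+O(m^n).$$

PROOF: The Koszul complex of $(F,\theta)$ over the polynomial ring maps onto the Koszul complex of $\theta$ over $R\otimes K$. Filter the kernel by the exterior degree in the generators corresponding to $\theta$. The quotients are exact complexes defined over $\mathbb C$, since $F$ is a regular sequence. By (4.1)(d), for large $m$ the part of degree $m$ of the second complex has determinant a constant times $\rho$, in bases defined over $\mathbb C$.

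In the bases $\{b\,\theta^\beta\}$, the same complex is a direct sum of graded parts of the Koszul complex of the variables of $K[\theta]$. So its determinant in these bases is $\pm1$.

Comparing the two computations gives, for large $m$,
$$\sum_{I\subset\{0,\dots,n\}}(-1)^{|I|}\,v(\varepsilon_{m-\kappa_I})=v(\rho),\qquad \kappa_I=\sum_{i\in I}\kappa_i .$$
Therefore
$$\sum_m v(\varepsilon_m)T^m=\frac{v(\rho)/(1-T)+P(T)}{\prod_i(1-T^{\kappa_i})}$$
for some polynomial $P$, and the assertion follows.

(4.3) Let $g_1,\dots,g_n$ be as in (4.1), and let $\rho_i$ be the resultant of the restrictions of $g_1,\dots,g_i$ to $\eta_{i+1}=\dots=\eta_n=0$. Assume that all $\rho_i\ne0$, and define numbers $\mu_i$ by
$$\frac{\mu_1}{k_1}+\dots+\frac{\mu_i}{k_i}=\frac{v(\rho_i)}{k_1\cdots k_i}\qquad(1\le i\le n).$$
Let $B$ be a homogeneous basis of $K[\eta]$ over $K[g]$. Fix real numbers $0<\gamma_1\le\dots\le\gamma_n$, and a real number $\gamma(b)$ for each $b\in B$. For real $m$, put
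$$B_m=\Big\{b\,g^\beta\ :\ \gamma(b)+\sum_i\gamma_ik_i\beta_i\le m\Big\}.$$
We write $v(\wedge B_m)$ for the least value of $v$ on the coefficients of the exterior product of $B_m$, in the basis given by the monomials in $\eta$.

(4.4) PROPOSITION. *With this notation,*
$$v(\wedge B_m)\le\sum_{b\,g^\beta\in B_m}\ \sum_i\mu_i\beta_i+O(m^n).$$

PROOF: We use induction on $n$, the case $n=0$ being trivial.

First, it is enough to treat one choice of the $\gamma(b)$. Indeed, $B_m$ is contained in the set defined by any other choice at level $m+C$, for a constant $C$. The complement has $O(m^{n-1})$ elements, and for each of them both $v(b\,g^\beta)$ and $\sum\mu_i\beta_i$ are $O(m)$. Since $v(\tau\wedge\tau')\ge v(\tau)+v(\tau')$, the estimate passes from the larger set to the smaller. We take $\gamma(b)=\gamma_n\deg b$.

Write $g'=(g_1,\dots,g_{n-1})$, and let $B'$ be a homogeneous basis of $K[\eta_1,\dots,\eta_{n-1}]$ over $K[\bar g']$. Both
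$$\mathcal P=\{b\,g_n^{\,l}:b\in B,\ l\geq 0\}\qquad\text{and}\qquad\mathcal Q=\{b'\eta_n^{\,l}:b'\in B',\ l\geq 0\}$$
are homogeneous bases of $K[\eta]$ over $K[g']$. Let $T_j$ be the matrix expressing $\mathcal P$ in terms of $\mathcal Q$ in the part of degree $j$ of $K[\eta]/(g')$.

For large $j$, the matrix $T_j$ has size $k_1\cdots k_{n-1}$. In passing from degree $j$ to degree $j+k_n$, the first basis is multiplied by $g_n$ and the second by $\eta_n^{k_n}$. By (4.1)(c), with $\rho_0=1$,
$$v(\det T_{j+k_n})-v(\det T_j)=v(\rho_n)-k_nv(\rho_{n-1})=k_1\cdots k_{n-1}\,\mu_n .$$
It follows that
$$v(\det T_j)=\mu_n\sum l+O(1),\tag{$*$}$$
where the sum is over the elements $b\,g_n^{\,l}\in\mathcal P$ of degree $j$.

For $\beta'\in\mathbb N^{n-1}$ let $j(\beta')=\big(m-\sum_{i<n}\gamma_ik_i\beta'_i\big)/\gamma_n$. Then
$$B_m=\{f\,g'^{\beta'}:f\in\mathcal P,\ \deg f\le j(\beta')\}.$$
Define $B^*_m$ in the same way, with $\mathcal Q$ in place of $\mathcal P$.

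An element of $\mathcal P$ of degree $j$ is a linear combination of terms $f\,g'^{\sigma}$, with $f\in\mathcal Q$ of degree $j-\sum k_i\sigma_i$. Since $\gamma_i\le\gamma_n$, we have
$$j(\beta'+\sigma)\ge j(\beta')-\sum k_i\sigma_i .$$
So $B_m$ is expressed in terms of $B_m^*$ by a square block triangular matrix. It has one diagonal block $T_j$ for each pair $(\beta',j)$ with $0\le j\le j(\beta')$, and there are $O(m^n)$ such pairs. By $(*)$,
$$v(\wedge B_m)=v(\wedge B_m^*)+\sum_{b\,g^\beta\in B_m}\mu_n\beta_n+O(m^n).$$

Finally, decompose $\wedge B_m^*$ according to its total degree in $\eta_n$. The lowest component is the exterior product of the elements $\eta_n^{\,l}\,b'\,\bar g'^{\beta'}$, and its coefficients are among those of $\wedge B_m^*$. Hence
$$v(\wedge B_m^*)\le\sum_{l\geq 0} v\big(\wedge B'_{m-\gamma_nl}\big),$$
where the sets on the right are formed as in (4.3), from $\bar g'$ and the numbers $\gamma(b')=\gamma_n\deg b'$. There are $O(m)$ non-empty terms. The inductive hypothesis applies to each with an error $O(m^{n-1})$, and this completes the induction.

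## §5 Stability thresholds.

We now combine the last three sections. After proving the main inequality we deduce the criteria for K-stability.

(5.1) Let $v$ be a divisorial valuation of $K=\mathbb C(X)$, and let $p$ be a closed point of its center. Choose coordinates $x_0,\dots,x_{n+c}$ over $\mathbb C$ such that $x_0(p)\ne0$ and the functions $t_i=x_i/x_0$, $1\le i\le n$, are local coordinates on $X$ at $p$. Normalize $\xi$ by $x_0(\xi)=1$, and regard the $t_i$ as scalars in $K$. The linear forms
$$x_0,\qquad y_i=x_i-t_ix_0,\qquad z_j=\sum_l\frac{\partial F_j}{\partial x_l}(\xi)\,x_l$$
are coordinates at $\xi$ as in (3.1).

This change of coordinates is invertible over $\mathcal O_{X,p}$, and the leading form of $y_i$ is $dt_i$. So the $y_i$ form a basis of $\Lambda_0$. The forms $q_1,\dots,q_e$ at $\xi$ belong to $\mathcal O_{X,p}[y]$ and specialize to the corresponding forms at $p$.

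For $k\ge2$, let $e_k$ be the number of $i\le e$ with $k_i\le k$, and put $D_k=k_1\cdots k_{e_k}$. For tangent vectors $u_1,\dots,u_{e_k}$ at $\xi$, define
$$\operatorname{Ch}_k(u_1,\dots,u_{e_k})=\operatorname{Res}_{\,T}\Big(q_i\big(\textstyle\sum_lT_lu_l\big),\ 1\le i\le e_k\Big).$$
This is the Chow form of the scheme of directions of lines with contact greater than $k$. By (4.1)(a), it is a form of degree $D_k$ in the Plücker coordinates of $u_1,\dots,u_{e_k}$. It is a tensor built from $\Omega_\xi$, so by (2.4) we may define
$$\lambda_k(v)=\frac{v(\operatorname{Ch}_k)}{D_k}.$$
This number is constant for $k\ge\max d_j$.

(5.2) THEOREM. *For every smooth Fano complete intersection $X$ and every divisorial valuation $v$,*
$$(n+1)\,S(v)\le A(v)+\sum_{k\ge2}\frac{\lambda_k(v)}{k(k-1)} .$$

PROOF: Let $\eta_1,\dots,\eta_n$ be a basis of $\Lambda$. We view the $\eta_i$ as $K$-linear combinations of the $y_i$, and use them in place of the $y_i$ in (3.3).

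For $i\le e$, the resultant $\rho_i$ is a non-zero polynomial in the first $i$ vectors of the dual basis, because $\xi$ is regular. For $i=e_k$ this polynomial is $\operatorname{Ch}_k$. The residue field of $O$ is infinite, so we can choose $\eta$ admissible and such that $v(\rho_{e_k})=v(\operatorname{Ch}_k)$ for all $k$.

Define the $\mu_i$ as in (4.3), with $g_i=q_i$. By (4.1)(b), $\mu_i=0$ for $i>e$. Moreover
$$\lambda_k(v)=\sum_{i\le e_k}\frac{\mu_i}{k_i}.\tag{1}$$

Consider the adapted basis $\{b\,\theta^\beta\}$ of $R_m\otimes K$ given by (3.4). Its leading forms make up the set $B_m$ of (4.3), for $\gamma(b)=\deg b$ and $\gamma_i=\kappa_i/k_i$. These $\gamma_i$ are non-decreasing, as required. With $\varepsilon_m$ as in (4.2), the definition of the Wronskian gives
$$v(w_{\mathcal O(m)})=v(\wedge B_m)-v(\varepsilon_m).\tag{2}$$

Put $M_m=D\,m^{n+1}/(n+1)!$. Counting lattice points in a simplex, and using $|B|=D\kappa_1\cdots\kappa_n$, we find
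$$\sum_{b\,q^\beta\in B_m}\beta_i=\frac{M_m}{\kappa_i}+O(m^n).\tag{3}$$
So (4.4) yields
$$v(\wedge B_m)\le M_m\sum_{i\le e}\frac{\mu_i}{k_i-1}+O(m^n).\tag{4}$$

Next we compute $\operatorname{Res}(F,\theta)$, first in the coordinates $(x_0,\eta,z)$. Up to sign, the variables $x_0$, $z_1,\dots,z_c$ and $\eta_{e+1},\dots,\eta_n$ occur among the $\theta_i$. When these variables are set equal to zero, the remaining $\theta_i$ become the $-q_{j,k}$ with $2\le k<d_j$, and $F_j$ becomes $q_{j,d_j}$. By (4.1)(b), the resultant in these coordinates is $\pm\rho_e$.

The determinant of $y$ with respect to $\eta$ has value $A(v)$, by (2.4). The determinant of $(x_0,y,z)$ with respect to $(x_0,\dots,x_{n+c})$ is a unit. The product of the degrees of all the $F_j$ and $\theta_i$ is $k_1\cdots k_n$. By (4.1)(a), the resultant $\rho$ in the coordinates defined over $\mathbb C$ satisfies
$$v(\rho)=k_1\cdots k_n\Big(\sum_{i\le e}\frac{\mu_i}{k_i}-A(v)\Big).$$
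Hence (4.2) yields
$$v(\varepsilon_m)=M_m\Big(\sum_{i\le e}\frac{\mu_i}{k_i}-A(v)\Big)+O(m^n).\tag{5}$$

By (2.5), (2), (4) and (5), every basis $\{s_l\}$ of $R_m$ satisfies
$$\sum_l v(s_l)\le M_m\Big(A(v)+\sum_{i\le e}\frac{\mu_i}{k_i(k_i-1)}\Big)+O(m^n).$$
Divide by $mN_m=(n+1)M_m+O(m^n)$ and let $m\to\infty$. It remains to identify the last sum. Since $\sum_{k\ge k_i}1/(k(k-1))=1/(k_i-1)$, formula (1) gives
$$\sum_{i\le e}\frac{\mu_i}{k_i(k_i-1)}=\sum_{k\ge2}\frac{\lambda_k(v)}{k(k-1)},$$
which finishes the proof.

(5.3) To apply the theorem we need two more numbers. The first depends only on the degrees:
$$h=\sum_{k\ge2}\frac{e_k}{k(k-1)}=\sum_{i\le e}\frac1{k_i-1}=\sum_{j=1}^c\Big(1+\frac12+\dots+\frac1{d_j-1}\Big)\ \le\ e .$$
For the second, write $\operatorname{Ch}_k$ in the coordinates $y$, so that its coefficients lie in $\mathcal O_{X,p}$. Let $\operatorname{ord}_p\operatorname{Ch}_k$ be their least order at $p$, and put
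$$\nu_p=\sum_{k\ge2}\frac{\operatorname{ord}_p\operatorname{Ch}_k}{k(k-1)\,D_k}.$$
Thus $\nu_p=0$ if and only if $p$ is regular.

(5.4) COROLLARY. *Let $p$ be a closed point of $X$.*

*(a) One has $\delta_p\ge\dfrac{n+1}{2+\nu_p}$. In particular $\delta_p\ge\dfrac{n+1}2$ if $p$ is regular.*

*(b) If $p$ is $s$-regular, then $\delta_p\ge\dfrac{(n+1)(s+1)}{s+1+h}$.*

*(c) If the values at $p$ of all the $\operatorname{Ch}_k$ are semistable for $SL_n$, then $\delta_p=\dfrac{n(n+1)}{n+h}$.*

PROOF: Let $v$ be a divisorial valuation whose center contains $p$. By the theory of elementary divisors, $\Lambda_0$ has a basis $y'_1,\dots,y'_n$ such that the $\pi^{-a_i}y'_i$ form a basis of $\Lambda$, where
$$a_1\ge\dots\ge a_n\ge0,\qquad \sum a_i=A(v).$$
Write $\operatorname{Ch}_k$ in the variables $y'_i(u_l)$. Consider a monomial with coefficient $f\neq 0$, and let $m_i$ be its degree in the variables with index $i$. Since $\operatorname{Ch}_k$ has degree $D_k$ in the Plücker coordinates,
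$$0\le m_i\le D_k,\qquad\sum_i m_i=e_kD_k .$$
Passing to the basis of $\Lambda$, we obtain
$$D_k\,\lambda_k(v)\le v(f)+\sum_i a_im_i .\tag{6}$$

(a) The least value of $v$ on the coefficients is the same in the bases $y$ and $y'$. For $g\in\mathcal O_{X,p}$ one has $v(g)\le A(v)\operatorname{ord}_pg$ ([L], Proposition 9.5.13). So there is a monomial with $v(f)\le A(v)\operatorname{ord}_p\operatorname{Ch}_k$, and (6) gives
$$\lambda_k(v)\le A(v)\Big(1+\frac{\operatorname{ord}_p\operatorname{Ch}_k}{D_k}\Big).$$
Since $\sum_{k\ge2}1/(k(k-1))=1$, Theorem (5.2) yields $(n+1)S(v)\le(2+\nu_p)A(v)$.

(b) By openness, the generic point of the center is $s$-regular. So $q_1,\dots,q_e$, reduced modulo $\pi$, form a regular sequence on $y'_1=\dots=y'_s=0$. Hence some monomial has $v(f)=0$ and $m_1=\dots=m_s=0$. By (6),
$$\lambda_k(v)\le e_ka_{s+1}\le \frac{e_kA(v)}{s+1},$$
and we apply (5.2).

(c) Some homogeneous $SL_n$-invariant of positive degree does not vanish on the value of $\operatorname{Ch}_k$ at $p$. Its value on $\operatorname{Ch}_k$ is then a unit, so the reduction of $\operatorname{Ch}_k$ modulo $\pi$, in the basis $y'$, is semistable. By the Hilbert–Mumford criterion, some monomial has $v(f)=0$ and $\sum a_im_i\le e_kD_kA(v)/n$. Thus $\lambda_k(v)\le e_kA(v)/n$, and (5.2) gives the lower bound.

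For the upper bound take $v=\operatorname{ord}_p$, for which $A(v)=n$. The point $p$ is regular, since semistable forms are non-zero. An adapted basis maximizes the sum of the orders at $p$. So (3.4)(a) and formula (3) give
$$(n+1)\,S(\operatorname{ord}_p)=\sum_{i=1}^n\frac{k_i}{\kappa_i}=n+h .$$

(5.5) COROLLARY. *Suppose that $X$ is not a quadric, and that each point $p\in X$ satisfies at least one of the following conditions:*

*(i) $\nu_p<(n+1-2r)/r$;*

*(ii) $p$ is $s$-regular for some $s$ with $s+1>rh/e$;*

*(iii) all the $\operatorname{Ch}_k$ are semistable at $p$.*

*Then $X$ is K-stable.*

*In particular, if $r<(n+1)/2$, every $X$ without $\mathcal O_X(m)$-flexes for any $m$ is K-stable, and the smooth complete intersections which are not K-stable lie in a subset of codimension at least $\binom{r+1}2-n$.*

PROOF: In each case the corresponding bound of (5.4) exceeds $r$. For (i) and (ii) this is immediate from $n+1=r+e$. For (iii) it follows from $h\le e$ and
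$$n(n+1)-r(n+e)=e(e-1)>0 .$$
Only finitely many different bounds occur, so $\delta>r$, and (2.3) applies. The last assertions follow from (i), (3.5), and (3.8) with $s=0$.

(5.6) EXAMPLE: Let $X$ be any smooth intersection of $c\geq 2$ quadrics in $\mathbb P^{3c-1}$. Then $r=c=(n+1)/2$, and all points are regular by (3.7). So $X$ is K-semistable by (5.4)(a).

(5.7) EXAMPLE: We return to the cubic surface, where $h=3/2$. At a point outside the 27 lines and the parabolic curve, $\operatorname{Ch}_2=q_1$ is a non-degenerate binary quadric and $\operatorname{Ch}_3$ is a non-zero multiple of $\det(u_1,u_2)^6$. So $\delta_p=12/7$ by (5.4)(c).

At an Eckardt point, $\operatorname{ord}_p\operatorname{Ch}_2=1$ and $\operatorname{ord}_p\operatorname{Ch}_3=3$. For $v=\operatorname{ord}_p$ we have $a_1=a_2=1$, so $\lambda_2=3/2$ and $\lambda_k=5/2$ for $k\geq 3$. Theorem (5.2) gives $S(v)\le4/3$, that is, $A(v)/S(v)\geq 3/2$. This agrees with the value $\delta=3/2$ found in [AZ1] for cubic surfaces with an Eckardt point.
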